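# Diameter 2 versus 3 in one loop: a short proof of the $m^2/(MB)$ I/O bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine, Lincoln, Liu, Lynch and Vassilevska Williams showed that $O(m^2/(MB)+(m/B)\log m)$ I/Os suffice, cache-obliviously, to count the vertices within distance two of every vertex of a graph. This decides whether the diameter or radius is at most two. We prove their theorem with one loop whose body has three lines. There is no sorting, no distinction between high and low degrees, and no uneven recursion, and the logarithm disappears. An independent final section corrects the statement of their I/O hierarchy theorem and proves it directly.

## 1. The theorem and previous work

We use the ideal-cache model [2, 3]. The cache holds $M$ words in lines of $B$ words, and an I/O moves one line between cache and memory. A *cache-oblivious* algorithm does not know $M$ or $B$. A word holds a vertex name or a counter, and $O(1)$ loop variables are kept in registers. We assume the cache has at least four lines. No tall-cache assumption is needed.

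A simple unweighted graph with $n$ vertices and $m\ge1$ edges is given by adjacency lists stored one after another, in any order. In a directed graph, each vertex comes with its out-list and its in-list.

**Theorem 1.** *There is a deterministic, linear-space, cache-oblivious algorithm that computes*
$$T_d(u)=|\{v:\operatorname{dist}(u,v)\le d\}|\qquad\text{for all vertices } u \text{ and } d=0,1,2$$
*using*
$$O\!\left(\frac{m^2}{MB}+\left\lceil\frac{n+m}{B}\right\rceil\right)$$
*I/Os. Within the same bound, it decides whether the diameter is 1, 2 or greater than 2, and likewise for the radius.*

### Previous results

The headline algorithmic result of Demaine et al. [1, Theorems 2.1 and A.1, Corollaries A.3 and A.4] is Theorem 1 for undirected graphs, with second term $(m/B)\log m$. Their bound leaves implicit the $n/B$ cost of writing the output. They give two arguments.

- The cache-aware argument decides the diameter question. It sorts the lists, classifies them as short or long, and packs the short ones into groups. It then handles long–long, long–short and short–short pairs separately.
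- The cache-oblivious argument computes the counts. It sorts the lists by length and runs a four-case recursion that cuts at list boundaries and passes bits between levels. A further argument bounds the cost of uneven cuts.

One can also obtain $T_2$ from a sparse matrix product. Pagh and Stöckel [4, §3.1] emit the product of matrices with $N$ nonzeros in $\tilde O(N^2/(MB))$ I/Os. Their algorithm is cache-aware. It separates heavy rows from light rows and calls a sparse matrix–vector algorithm on the heavy ones. Gleinig, Besta and Hoefler [5] give a cache-oblivious algorithm that removes the logarithmic factor, and apply it to directed diameter 2 versus 3. Our comparison with [5] rests on its stated results.

### What is new

The contribution is the proof, since the leading term and the directed case were known. The case distinctions in [1, 4] arise from trying to keep each list in one piece. We cut the lists without regard to their boundaries and keep **one counter per list entry**, which carries partial answers across every cut. The access pattern of the loop then depends only on the input length, and its analysis does not involve the graph.

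The proof invokes no other theorem. The same loop also proves the sparse-product bound (Remark 2), so that more general result needs no additional argument either.

The reformulation by intersecting neighbourhoods is taken from [1]. The traversal order is Morton's Z-order [6]. Its cache analysis is standard [3, 7], and we include it in full. Passing values along the rows and columns of a recursively traversed grid is inspired by cache-oblivious dynamic programming for longest common subsequences [8].

## 2. Proof of Theorem 1

Write $[P]$ for 1 if $P$ holds and 0 otherwise. Let $X_u$ consist of $u$ and its out-neighbours, and let $Y_v$ consist of $v$ and its in-neighbours. In an undirected graph, both are the closed neighbourhood. Then $T_0(u)=1$, $T_1(u)=|X_u|$, and
$$T_2(u)=\sum_v\,[X_u\cap Y_v\neq\varnothing].$$
An isolated vertex has $T_2=1$ and contributes to no other count, so we skip isolated vertices. At most $2m$ vertices remain.

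### The algorithm

Concatenate the lists $X_u$ into a string $a$, closing each list with a separator $\#$. Form $b$ from the lists $Y_v$ in the same way. Each string has length at most $6m$. Pad both with separators, which we regard as empty lists, to a common length $L=O(m)$ that is a power of two. Beside each $a_i$ store a counter $r_i=0$, and beside each $b_j$ store a counter $c_j=0$.

```
for z = 0, 1, ..., L² − 1:
    let i and j be formed by the odd and even bits of z, respectively

    (1)  if b_j ≠ #:         r_i += [a_i = b_j]
    (2)  else if a_i ≠ #:    c_j += r_i;          r_i = 0
    (3)  else:               r_i += [c_j > 0];    c_j = 0
```

Output, as $T_2(u)$, the counter $r_i$ beside the separator closing $X_u$.

View $(i,j)$ as the cell in row $i$ and column $j$ of an $L\times L$ grid. The separators cut the grid into rectangles, one for each pair of lists. In each rectangle, every match slides right to the wall and then down to the corner. For the lists $\{1,2,3\}$ and $\{2,3,4\}$, two matches arrive:

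```
        2   3   4   #
    1   →   →   →   ↓
    2   •   →   →   ↓
    3   →   •   →   ↓
    #               2
```

### Correctness

Cell $(i,j)$ is visited at time $z=2\sigma(i)+\sigma(j)$, where $\sigma(x)$ is the binary expansion of $x$ read in base 4. Since $\sigma$ is increasing, *every row is visited from left to right, and every column from top to bottom*. Only cells of row $i$ change $r_i$, and only cells of column $j$ change $c_j$. We can therefore follow one counter at a time.

1. Suppose $a_i\neq\#$. Along row $i$, rule (1) counts occurrences of $a_i$, and rule (2) resets the count at each separator. So when the row reaches the separator closing a list $Y$, we have $r_i=[a_i\in Y]$.

2. Suppose $b_j$ is the separator closing $Y$. Down column $j$, rule (2) adds $[a_i\in Y]$ by step 1, and rule (3) resets the sum at each separator. So when the column reaches the separator closing a list $X$, we have $c_j=|X\cap Y|$.

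3. Suppose $a_i$ is the separator closing $X_u$. Along row $i$, rule (1) adds nothing. By step 2, rule (3) adds $[X_u\cap Y\ne\varnothing]$ once for each list $Y$. So the final value of $r_i$ is $T_2(u)$.

### Cost

If $M<16$, the trivial bound $O(L^2)$ suffices for the loop. Otherwise, let $h$ be the largest power of two with $h\le\min(L,M/16)$. For the analysis only, divide the loop into $(L/h)^2$ phases of $h^2$ consecutive iterations.

Within a phase, only the last $2\log_2h$ bits of $z$ change, so $i$ and $j$ each stay in an interval of length $h$. The phase therefore touches just two runs of $2h\le M/8$ consecutive words. Put $q=M/B\geq 4$. These runs meet at most $2\lceil q/8\rceil+2\le q$ lines, so they fit in cache together. Hence a phase costs $O(1+h/B)$ I/Os.

If $h=L$, the loop costs $O(1+L/B)$. If $h<L$, then $h>M/32$, and the loop costs
$$(L/h)^2\cdot O(M/B)=O\big(L^2/(MB)\big).$$

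Building the strings and writing the output take a constant number of scans, costing $O(\lceil(n+m)/B\rceil)$. Finally, the diameter is at most $d$ exactly when $T_d(u)=n$ for every $u$. The radius is at most $d$ exactly when $T_d(u)=n$ for some $u$. One more scan tests these conditions. ∎

**Remark 1 (edge lists).** If the input is an unordered edge list, binary merge sort produces the adjacency lists. Its cost is the term $O((m/B)\log m)$ already present in [1].

**Remark 2 (sparse products).** Take two matrices over a semiring with $N$ nonzeros in total, the first stored by rows and the second by columns. Use the nonempty rows and columns as the lists. Attach to each index its value, and to each separator the name of its row or column. Let rule (1) add the product of the two values when the indices match. Let rule (3) emit $c_j$ and reset it, emitting nothing for padding.

By steps 1 and 2, each emitted value is the corresponding entry of the product, and each such entry is emitted once. The records still have constant size, so the cost is $O(N^2/(MB)+\lceil N/B\rceil)$ I/Os. As in [4], this excludes the cost of storing the emitted entries.

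## 3. The hierarchy theorem

This section is independent of Theorem 1. Demaine et al. define $\mathrm{CACHE}_{M,B}(t)$ as the class of problems solvable in $O(t)$ I/Os with cache size $O(M)$ and line size $O(B)$. Assuming that addresses fit in $O(B)$ words, they state [1, Theorem 1.5]
$$\mathrm{CACHE}_{M,B}(t)\subsetneq \mathrm{CACHE}_{M,B}\big((tB)^{1+\varepsilon}\big).\tag{$*$}$$
Their proof simulates I/O machines by oracle RAMs, applies the RAM hierarchy theorem [9], and simulates back. Their conclusion describes the separation as allowing a constant-factor increase in cache size.

Read literally, with arbitrary constants on both sides, $(*)$ is false. With the increase in cache size made explicit, it has a direct proof that needs neither the factor $B$ nor the exponent $1+\varepsilon$.

### Model

Now $n$ is the input length in words. The word length $w\ge\log_2(n+1)$ and the parameters $B\le M$ are functions of $n$, computable in $O(Mw)$ bits of space.

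An *I/O machine* is a deterministic Turing machine with one binary work tape, the cache, which initially holds $n$. Its external memory consists of lines of $Bw$ bits. The first $\ell=\lceil n/B\rceil$ lines hold the input, and the rest are blank. An I/O reads or writes a line whose address is written in the cache. Since internal computation is free, using a RAM in place of the Turing machine changes only the constant factor in the cache size.

Let $\mathcal C(M,t)$ be the class of languages decided with $O(t)$ I/Os and, for all large $n$, at most $Mw$ cache cells. A transfer of $O(B)$ consecutive words costs $O(1)$ I/Os, so
$$\mathrm{CACHE}_{M,B}(t)=\bigcup_{c\ge1}\mathcal C(cM,t).$$

### The literal statement fails

**Proposition 2.** *If addresses have $O(B)$ words and $\ell\le t\le T\le M/B$, then $\mathrm{CACHE}_{M,B}(t)=\mathrm{CACHE}_{M,B}(T)$.*

*Proof.* Given a machine making $O(T)$ I/Os, first load the whole input using $\ell\le t$ I/Os. Then simulate the machine in cache. Log the address and contents of each write, and answer reads from the log and the initial memory contents. This takes $O(M+n+BT)=O(M)$ words and no further I/Os. ∎

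Thus $B=1$, $t=n$, $\varepsilon=1$, $M=n^2$ is a counterexample to $(*)$. The gap in [1] is that the RAM hierarchy holds relative to one fixed oracle, but is applied to a union over oracles with arbitrary constants in their space bounds.

### The corrected statement

Call $T\geq 1$ *constructible* if some I/O machine with cache $O(M)$, started with $n$ and blank memory, halts after $\Theta(T(n))$ I/Os. We call that machine the *clock*. The theorem of [9] used in [1] also requires constructibility.

**Theorem 3.** *If $T$ is constructible, there is a constant $c\geq 1$ such that $\mathcal C(M,t)\subsetneq\mathcal C(cM,T)$ for every $t=o(T)$.*

This applies in particular to a constructible $T=(tB)^{1+\varepsilon}$ whenever $tB\to\infty$. The proof is the classical diagonal argument [10, 11], applied to I/O machines themselves.

*Proof.* The inclusion is immediate. For strictness, put $S=Mw$, and let $P_e$ be the machine whose transition table is encoded by the binary expansion of $e$.

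Define a machine $D$ as follows. On an input $x$ of length $n=2^e\cdot(\text{odd})$, it simulates $P_e$ on $x$, rejecting if $e$ is not a valid code. It performs each I/O of $P_e$ itself, and then advances the clock by one I/O. To keep the two memories apart, it stores line $k$ of $P_e$ at address $k$ if $k<\ell$ and at $2k$ otherwise. It stores line $k$ of the clock at $2(k+\ell)+1$.

The machine $D$ stops and rejects if

- the clock halts,
- $P_e$ leaves its first $S$ cache cells, or
- $P_e$ takes more than $2^{3S}$ consecutive steps without an I/O.

If $P_e$ halts first, $D$ gives the opposite answer.

Thus $D$ always halts and makes $O(T)$ I/Os. Since $e\le\log_2n\le S$, the transition table, simulated cache, step counter and clock fit in $O(S)$ bits, with a constant independent of $e$. So the language of $D$ lies in $\mathcal C(cM,T)$ for some $c\ge 1$.

Suppose $P_e$ decides this language with cache $M$ and $O(t)$ I/Os. Choose an input of sufficiently large length $2^e\cdot(\text{odd})$. The first stopping rule does not apply, because $t=o(T)$. The second does not apply, by the cache bound. Finally, $P_e$ has at most $e\le S$ states, hence at most $S\cdot S\cdot2^S\le2^{3S}$ internal configurations. The third rule could therefore apply only if $P_e$ looped forever. So $D$ finishes the simulation and disagrees with $P_e$, a contradiction. ∎

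If a limit on address length is imposed, $D$ also rejects when $P_e$ exceeds it. Its own addresses are only $O(1)$ bits longer than those allowed to $P_e$ and the clock. We claim no separation at exactly equal cache sizes.
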